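\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\h}{\mathcal H}
\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\dom}{\mathcal D}
\newcommand{\Ln}{\mathcal L_n}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\inv}{^{-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title[A direct proof of the Nevanlinna representations]{A direct proof of the Nevanlinna representations in several variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

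\begin{abstract}
Agler, Tully-Doyle and Young introduced four types of operator representation for the Loewner class of the upper polyhalfplane, and showed that the behavior of a function at infinity decides which types it admits. We give a short, self-contained proof of their results. The self-adjoint operator is written down explicitly from the kernels that define the class, and one linear equation replaces the calculus of structured resolvents. The proof needs no realization theorem on the polydisc, no extension of isometries and no Julia--Carath\'eodory theorem.
\end{abstract}

\maketitle

\section{Introduction}

By a theorem of R.~Nevanlinna \cite{Nev}, the analytic functions with non-negative imaginary part on the halfplane $\Pi=\{z\in\C:\im z>0\}$ are those of the form
\[
h(z)=a+bz+\int\frac{1+tz}{t-z}\dd\mu(t),
\]
where $a\in\R$, $b\ge0$ and $\mu$ is a finite positive measure on $\R$. The growth of $h$ on the imaginary axis reveals whether the linear term is absent, and whether the formula collapses to the Cauchy transform of a finite measure. J.~Agler, R.~Tully-Doyle and N.~J.~Young \cite{ATY} carried these facts over to $n$ variables. Our purpose is to give a simpler proof of their theorem.

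The functions in question form the \emph{Loewner class} $\Ln$. An analytic function $h$ on $\Pi^n$ lies in $\Ln$ if
\begin{equation}\label{loewner}
h(z)-\overline{h(w)}=\sum_{j=1}^n(z_j-\overline{w_j})K_j(z,w)\qquad(z,w\in\Pi^n)
\end{equation}
for some positive semidefinite functions $K_1,\dots,K_n$. For $n\le2$ every analytic function with $\im h\ge0$ has this property \cite{Ag}, though we shall not need that fact.

A \emph{positive decomposition} of a Hilbert space $\h$ is an $n$-tuple $Y$ of positive operators with sum $1$. It is \emph{orthogonal} if the $Y_j$ are mutually orthogonal projections. We write $z_Y=\sum_jz_jY_j$ and $\chi=(1,\dots,1)$. Suppose that $\h=\N\oplus\M$ and that $A$ is a densely defined self-adjoint operator on $\M$, with domain $\dom(A)$. Put
\[
E=\begin{bmatrix}0&0\\0&1\end{bmatrix},\qquad
S=\begin{bmatrix}1&0\\0&A\end{bmatrix},\qquad
D=E-iS=\begin{bmatrix}-i&0\\0&1-iA\end{bmatrix},
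\]
so that $E$ is the projection onto $\M$. The \emph{structured resolvent} of $A$ is
\begin{equation}\label{defM}
M(z)=D(S-z_YE)\inv(z_YS+E)D\inv\qquad(z\in\Pi^n).
\end{equation}
When $\N=\{0\}$ this reads $M(z)=(1-iA)(A-z_Y)\inv(1+z_YA)(1-iA)\inv$.

\begin{definition}
A formula
\begin{equation}\label{rep}
h(z)=a+\ip{M(z)v}{v}\qquad(z\in\Pi^n),
\end{equation}
with $a\in\R$ and $v\in\h$, is a \emph{Nevanlinna representation of type $4$} if $Y$ is orthogonal, and \emph{of type $3$} if $\N=\{0\}$. A formula
\begin{equation}\label{rep2}
h(z)=a+\ip{(A-z_Y)\inv\alpha}{\alpha}\qquad(z\in\Pi^n),
\end{equation}
with $\N=\{0\}$, $a\in\R$ and $\alpha\in\h$, is a representation \emph{of type $2$}. It is \emph{of type $1$} if $a=0$.
\end{definition}

These are the definitions of \cite[Sections 4 and 5]{ATY}. (The introduction of that paper omits the constant $a$ for type $4$; it is needed, since $M(i\chi)=i$.) The main theorem is as follows \cite[Theorems 1.6--1.9 and 6.1--6.3]{ATY}.

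\begin{theorem}\label{main}
A function $h$ on $\Pi^n$ has a Nevanlinna representation
\begin{enumerate}
\item of type $1$ if and only if $h\in\Ln$ and $\liminf_{s\to\infty}s|h(is\chi)|<\infty$;
\item of type $2$ if and only if $h\in\Ln$ and $\liminf_{s\to\infty}s\im h(is\chi)<\infty$;
\item of type $3$ if and only if $h\in\Ln$ and $\liminf_{s\to\infty}s\inv\im h(is\chi)=0$;
\item of type $4$ if and only if $h\in\Ln$.
\end{enumerate}
In {\rm(1)--(3)} one may replace $\liminf$ by $\lim$.
\end{theorem}

The \emph{type} of $h\in\Ln$ is the least $k$ for which $h$ has a representation of type $k$. It has a geometric description. Set
\begin{equation}\label{cayley}
\lambda_j=\frac{z_j-i}{z_j+i},\qquad\varphi(\lambda)=\frac{h(z)-i}{h(z)+i}.
\end{equation}
One says that $\infty$ is a \emph{carapoint} of $h$ if
\[
\liminf_{\lambda\to\chi}\frac{1-|\varphi(\lambda)|}{1-\|\lambda\|_\infty}<\infty,
\]
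where $\lambda$ tends to $\chi$ unrestrictedly in the polydisc. In that case $h(\infty)$ denotes the limit of $h(z)$ in $\C\cup\{\infty\}$ as $\lambda\to\chi$ nontangentially. We shall prove that this limit exists in the course of proving the following companion result \cite[Theorem 1.11]{ATY}.

\begin{theorem}\label{cara}
A function $h\in\Ln$ is of type $3$ exactly when $\infty$ is not a carapoint of $h$. If $\infty$ is a carapoint, then $h$ is of type $1$, $2$ or $4$ according as $h(\infty)=0$, $h(\infty)\in\R\setminus\{0\}$ or $h(\infty)=\infty$.
\end{theorem}

The proof in \cite{ATY} moves to the polydisc and invokes Agler's Herglotz representation \cite{Ag}, which supplies a unitary operator. It splits off an eigenspace of that operator and returns by a Cayley transform. The converse rests on a series of identities between matrices of unbounded operators, and Theorem \ref{cara} on the Julia--Carath\'eodory theorem for the polydisc. The earlier partial results in \cite{AMY,ATY2} also go through the polydisc. J.~A.~Ball and D.~S.~Kaliuzhnyi-Verbovetskyi \cite{BKV}, who treat operator-valued functions, found a direct argument, in which an isotropic subspace of a Kre\u\i n space is embedded in a Lagrangian one. On the polyhalfplane their argument requires a growth condition at infinity, and for the general function they too use the Cayley transform.

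The proof below is direct and needs no growth condition. Write \eqref{loewner} in terms of Gram vectors $u_z$, and let $v=u_{i\chi}$. On the closed span of the \emph{differences} $u_z-v$, the rule
\[
B(u_z-v)=\text{the projection of }z_Yu_z-iv\text{ onto that span}
\]
defines a densely defined symmetric operator. We take
\[
A=\begin{bmatrix}0&B^*\\B^{**}&0\end{bmatrix},
\]
which is self-adjoint whatever the deficiency indices of $B$ may be. The formula $M(z)v=(z_Y+i)u_z-iv$ then gives the representation. The same formula gives the converse and the passage to the lower types. Apart from elementary Hilbert space theory we use only three standard facts:
\begin{itemize}
\item every positive semidefinite function has the form $\ip{f_z}{f_w}$ for some vectors $f_z$ in a Hilbert space \cite{Ar};
\item a densely defined symmetric operator $B$ satisfies $B\subset B^{**}\subset B^*=B^{***}$ \cite{AG};
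\item the spectral theorem for self-adjoint operators \cite{AG}.
\end{itemize}

Section \ref{resolvents} establishes the formula for $M(z)v$ and shows that all functions of the form \eqref{rep} lie in $\Ln$. The construction of $A$ occupies Section \ref{four}. Theorem \ref{main} is completed in Section \ref{lower}, and Theorem \ref{cara} is proved in Section \ref{infinity}.

Several of the ingredients are borrowed. In one variable, the use of differences of kernel vectors and the form of equation \eqref{closed} below go back to Kre\u\i n and Langer \cite{KL} and to Langer and Textorius \cite{LT}. Reading a kernel identity as a symmetry relation is the idea of \cite{BS,BKV}. The off-diagonal operator matrix is a familiar device, often called Nelson's trick \cite[Chapter 5]{Th}; here it is an explicit form of Naimark's extension of a symmetric operator to a larger space \cite[Appendix I]{AG}. The spectral computation in Section \ref{lower} follows \cite[Section 6]{ATY}, and the use of Gram vectors to study carapoints comes from \cite{AMY2}. Our contribution is to combine these ideas so that the polydisc, the Kre\u\i n space geometry and the resolvent calculus all drop out. For background see \cite{book}, and for noncommutative analogs see \cite{PT}. E.~Avelin and M.~Nedic \cite{AN} have recently represented all analytic functions on $\Pi^n$ with $\im h\ge0$ by a different formula, involving $n$ self-adjoint relations.

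\section{Structured resolvents and models}\label{resolvents}

In this section $\h=\N\oplus\M$ and $A$ are as in \eqref{defM}, and $Y$ is any positive decomposition of $\h$. Types $3$ and $4$ are thus treated together. Let $\delta(z)=\min_j\im z_j$. We begin with a standard estimate (compare \cite[Lemma 6.25]{AMY}).

\begin{lemma}\label{inverse}
For $z\in\Pi^n$ the operator $A-Ez_Y:\dom(A)\to\M$ is bijective. The function $R(z)=(A-Ez_Y)\inv E$ is analytic, and $\|R(z)\|\le1/\delta(z)$.
\end{lemma}

\begin{proof}
For $x\in\dom(A)$,
\[
|\im\ip{(A-Ez_Y)x}{x}|=\sum_j(\im z_j)\ip{Y_jx}{x}\ge\delta(z)\|x\|^2.
\]
So the closed operator $A-Ez_Y$ on $\M$ is bounded below by $\delta(z)$, and likewise so is its adjoint $A-E\bar z_Y$. It is therefore invertible, with the stated bound. Analyticity follows from the Neumann series.
\end{proof}

The next proposition reduces the study of $M(z)$ to that of a linear equation.

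\begin{proposition}\label{state}
Let $v\in\h$ and $z\in\Pi^n$. There is exactly one $u_z\in\h$ such that
\begin{equation}\label{star}
u_z-v\in\dom(A)\quad\text{and}\quad A(u_z-v)=E(z_Yu_z-iv),
\end{equation}
namely $u_z=v+R(z)(z_Y-i)v$. The operator $M(z)$ is defined on all of $\h$, and
\begin{equation}\label{Mv}
M(z)v=(z_Y+i)u_z-iv.
\end{equation}
\end{proposition}

\begin{proof}
Equation \eqref{star} says that $(A-Ez_Y)(u_z-v)=E(z_Y-i)v$, so the first claim follows from Lemma \ref{inverse}.

The operator matrix $S-z_YE$ is triangular, with diagonal entries $1$ and $A-Ez_Y$. Hence it maps $\N\oplus\dom(A)$ bijectively onto $\h$, as does $D$, and $M(z)$ is everywhere defined. On $\N\oplus\dom(A)$ we have
\[
z_YS+E=i(S-z_YE)+i(z_Y-i)D.
\]
Therefore $M(z)v=iv+iDq$, where $(S-z_YE)q=(z_Y-i)v$. Put $u=v+Eq$, so that $Sq=z_Yu-iv$. Applying $E$ shows that $u$ satisfies \eqref{star}, whence $u=u_z$. Finally
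\[
M(z)v=iv+iEq+Sq=iu_z+(z_Yu_z-iv).\qedhere
\]
\end{proof}

In particular $M(z)$ is bounded and analytic in $z$, since
\begin{equation}\label{closed}
M(z)=z_Y+(z_Y+i)R(z)(z_Y-i).
\end{equation}

\begin{definition}
A \emph{model} of a function $h$ on $\Pi^n$ is a pair $(Y,u)$, where $Y$ is a positive decomposition of a Hilbert space and $z\mapsto u_z$ maps $\Pi^n$ into that space, such that
\begin{equation}\label{model}
h(z)-\overline{h(w)}=\ip{(z-\bar w)_Yu_z}{u_w}\qquad(z,w\in\Pi^n).
\end{equation}
\end{definition}

An analytic function with a model lies in $\Ln$: take $K_j(z,w)=\ip{Y_ju_z}{u_w}$. Conversely, every $h\in\Ln$ has a model with $Y$ orthogonal: write $K_j(z,w)=\ip{u^j_z}{u^j_w}$, let $u_z=u_z^1\oplus\dots\oplus u_z^n$, and let the $Y_j$ be the coordinate projections. Models are unaffected by adding a real constant to $h$. On putting $w=z$ in \eqref{model} we get
\begin{equation}\label{imh}
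\im h(z)=\sum_j(\im z_j)\ip{Y_ju_z}{u_z},\qquad\im h(is\chi)=s\|u_{is\chi}\|^2.
\end{equation}

The following lemma will be used in both directions.

\begin{lemma}\label{symmetry}
Let $u:\Pi^n\to\h$ be any map, let $v\in\h$, and put
\[
x_z=u_z-v,\qquad y_z=z_Yu_z-iv,\qquad g(z)=\ip{(z_Y+i)u_z-iv}{v}.
\]
Then $(Y,u)$ is a model of $g$ if and only if $\ip{y_z}{x_w}=\ip{x_z}{y_w}$ for all $z,w\in\Pi^n$.
\end{lemma}

\begin{proof}
Expand the inner products:
\begin{align*}
\ip{y_z}{x_w}-\ip{x_z}{y_w}
&=\ip{(z-\bar w)_Yu_z}{u_w}-\ip{(z_Y+i)u_z}{v}\\
&\qquad+\ip{v}{(w_Y+i)u_w}+2i\|v\|^2\\
&=\ip{(z-\bar w)_Yu_z}{u_w}-\big(g(z)-\overline{g(w)}\big).\qedhere
\end{align*}
\end{proof}

\begin{corollary}\label{converse}
If $h$ is given by \eqref{rep} and $u_z$ by \eqref{star}, then $(Y,u)$ is a model of $h$, and $h\in\Ln$.
\end{corollary}

\begin{proof}
By \eqref{Mv}, $h=a+g$, and $h$ is analytic by \eqref{closed}. By \eqref{star},
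\[
\ip{y_z}{x_w}=\ip{Ax_z}{x_w}=\ip{x_z}{Ax_w}=\ip{x_z}{y_w}.
\]
Now apply Lemma \ref{symmetry}.
\end{proof}

\section{Representations of type $4$}\label{four}

We now start from a model and produce an operator $A$ for which \eqref{star} holds. Symmetry will come from Lemma \ref{symmetry}, and self-adjointness from doubling the space.

\begin{lemma}\label{double}
Let $B$ be a densely defined symmetric operator on a Hilbert space $\M_0$. The operator
\[
A(\xi,\eta)=(B^*\eta,\,B^{**}\xi),\qquad\dom(A)=\dom(B^{**})\oplus\dom(B^*),
\]
is self-adjoint on $\M_0\oplus\M_0$, and $A(\xi,\xi)=(B\xi,B\xi)$ for $\xi\in\dom(B)$.
\end{lemma}

\begin{proof}
Test the definition of $A^*$ separately on vectors $(0,\eta)$ and $(\xi,0)$. This gives $\dom(A^*)=\dom(B^{**})\oplus\dom(B^{***})$ and $A^*(\xi,\eta)=(B^{***}\eta,B^{**}\xi)$. Since $B^{***}=B^*$, we have $A^*=A$. The last statement holds because $B^*$ and $B^{**}$ both extend $B$.
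\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(4)]
A function with a type $4$ representation lies in $\Ln$ by Corollary \ref{converse}.

Conversely, let $h\in\Ln$ have a model $(P,u)$ in a space $\h_0$, with $P$ orthogonal. Put $v=u_{i\chi}$ and define $x_z,y_z,g$ as in Lemma \ref{symmetry}, with $P$ in place of $Y$. Equation \eqref{model} with $w=i\chi$, together with $\im h(i\chi)=\|v\|^2$, gives
\[
h(z)=\overline{h(i\chi)}+\ip{(z_P+i)u_z}{v}=a+g(z),\qquad\text{where }a=\re h(i\chi).
\]
So $(P,u)$ is a model of $g$, and hence $\ip{y_z}{x_w}=\ip{x_z}{y_w}$ for all $z,w$.

Let $\M_0$ be the closed linear span of the $x_z$, and let $E_0$ be the projection onto $\M_0$. On finite linear combinations define
\[
B\sum c_zx_z=E_0\sum c_zy_z.
\]
This is well defined: if $\sum c_zx_z=0$, then $\ip{\sum c_zy_z}{x_w}=\ip{\sum c_zx_z}{y_w}=0$ for every $w$, so that $E_0\sum c_zy_z=0$. The operator $B$ is densely defined on $\M_0$, and it is symmetric because $\ip{y_z}{x_w}=\ip{x_z}{y_w}$.

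Now take
\[
\h=\h_0\oplus\h_0,\qquad\M=\M_0\oplus\M_0,\qquad\N=\h\ominus\M,\qquad Y_j=P_j\oplus P_j,
\]
and let $A$ be the self-adjoint operator of Lemma \ref{double}. The decomposition $Y$ is orthogonal. Identify $\h_0$ with the diagonal of $\h$ by the isometry $\xi\mapsto(\xi,\xi)/\sqrt2$. Then $Y_j$, $E$ and $A$ extend $P_j$, $E_0$ and $B$ respectively, and the relation $Bx_z=E_0y_z$ becomes equation \eqref{star}. By Proposition \ref{state}, $g(z)=\ip{M(z)v}{v}$. Thus $h(z)=a+\ip{M(z)v}{v}$.
\end{proof}

\begin{example}
The function $h(z)=z_1z_2/(z_1+z_2)$ has the model $u_z=(z_2,z_1)/(z_1+z_2)$ in $\C^2$, with the coordinate projections. Here $v=(\frac12,\frac12)$, and $\M_0$ is spanned by $(1,-1)$. Since $z_Pu_z=h(z)(1,1)$, every $y_z$ is orthogonal to $\M_0$. So $B=0$, no doubling is necessary, and we recover the representation in \cite[Example 5.6(4)]{ATY}.
\end{example}

\section{Asymptotic behavior and the types $3$, $2$ and $1$}\label{lower}

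The formula \eqref{rep} simplifies when $v$ lies in $\M$, and again when $v$ lies in $\dom(A)$. We first make these simplifications and then detect the position of $v$ from the growth of $h$.

\begin{proposition}\label{reduce}
{\rm(1)} If $h$ is given by \eqref{rep} with $v\in\M$, then $h$ has a type $3$ representation with the same $A$ and $v$.

{\rm(2)} A function has a type $2$ representation if and only if it has a type $3$ representation with $v\in\dom(A)$.
\end{proposition}

\begin{proof}
(1) By \eqref{star}, $u_z\in\M$. Hence neither equation \eqref{star} nor the number $\ip{(z_Y+i)u_z-iv}{v}$ changes when $\h$ is replaced by $\M$ and each $Y_j$ by its compression to $\M$. The claim follows from \eqref{Mv}.

(2) Let $\N=\{0\}$, let $v\in\dom(A)$ and put $\alpha=(A-i)v$. Then \eqref{star} reads $(A-z_Y)u_z=\alpha$, and \eqref{Mv} becomes $M(z)v=(A+i)u_z-Av$. Therefore
\[
\ip{M(z)v}{v}=\ip{(A-z_Y)\inv\alpha}{\alpha}-\ip{Av}{v}.
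\]
The last term is a real constant, and $A-i$ maps $\dom(A)$ onto $\h$, so both implications follow.
\end{proof}

\begin{proposition}\label{limits}
If $h$ is given by \eqref{rep}, then the limits
\[
b=\lim_{s\to\infty}s\inv\im h(is\chi),\qquad c=\lim_{s\to\infty}s\im h(is\chi)
\]
exist in $[0,\infty]$. Moreover $b=\|(1-E)v\|^2$, and $c<\infty$ if and only if $v\in\dom(A)$.
\end{proposition}

\begin{proof}
Since $(is\chi)_Y=is$, Proposition \ref{state} gives
\[
u_{is\chi}=(1-E)v+(A-i)(A-is)\inv Ev.
\]
Let $\nu$ be the scalar spectral measure of $A$ for the vector $Ev$. By Corollary \ref{converse} and \eqref{imh},
\[
s\inv\im h(is\chi)=\|(1-E)v\|^2+\int\frac{t^2+1}{t^2+s^2}\dd\nu(t).
\]
The integral tends to $0$ by dominated convergence, which gives $b$. Now multiply by $s^2$. By monotone convergence $c$ exists, and it is finite exactly when $(1-E)v=0$ and $\int(t^2+1)\dd\nu<\infty$, that is, when $v\in\dom(A)$.
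\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)--(3)]
By Proposition \ref{reduce}(2) and Corollary \ref{converse}, a function with a representation of type $1$, $2$ or $3$ lies in $\Ln$. So we may assume that $h\in\Ln$ and fix a type $4$ representation. The limits $b$ and $c$ exist and depend only on $h$.

(3) If $h$ has a type $3$ representation, then Proposition \ref{limits}, applied to that representation, gives $b=0$. Conversely, if $b=0$, then $v\in\M$ in the type $4$ representation, and Proposition \ref{reduce}(1) applies.

(2) If $h$ has a type $2$ representation, then $c<\infty$ by Propositions \ref{reduce}(2) and \ref{limits}. Conversely, if $c<\infty$, then $v\in\dom(A)\subset\M$ in the type $4$ representation. The two parts of Proposition \ref{reduce} then yield a type $2$ representation.

(1) The growth condition implies $c<\infty$, so for either implication we may assume that $h$ is given by \eqref{rep2}. Let $\mu$ be the scalar spectral measure of $A$ for $\alpha$. By dominated convergence,
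\[
s\big(h(is\chi)-a\big)=\int\frac{s}{t-is}\dd\mu(t)\to i\|\alpha\|^2.
\]
Hence $s|h(is\chi)|$ has a finite limit if $a=0$, and tends to $\infty$ otherwise.
\end{proof}

\section{Carapoints and the type of a function}\label{infinity}

It remains to express the limits $b$ and $c$ of Proposition \ref{limits} in terms of carapoints. Let $h\in\Ln$. In the notation \eqref{cayley},
\[
J(z):=\frac{1-|\varphi(\lambda)|^2}{1-\|\lambda\|_\infty^2}
=\frac{\im h(z)}{|h(z)+i|^2}\,\max_j\frac{|z_j+i|^2}{\im z_j}.
\]
Since $1-r\le1-r^2\le2(1-r)$ for $0\le r\le1$, the point $\infty$ is a carapoint of $h$ if and only if $J$ is bounded along some sequence in $\Pi^n$ all of whose coordinates tend to $\infty$ in modulus.

\begin{proposition}\label{criterion}
A function $h\in\Ln$ has a carapoint at $\infty$ if and only if $b>0$ or $c<\infty$.
\end{proposition}

\begin{proof}
We have $|h+i|\ge\max\{1,\im h\}$. So, for $s\ge1$, $J(is\chi)$ is at most $4s\im h(is\chi)$ and also at most $4s/\im h(is\chi)$. This proves sufficiency.

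Conversely, let $(P,u)$ be a model of $h$ with $P$ orthogonal. For $s>0$ and $w\in\Pi^n$, apply the Cauchy--Schwarz inequality to \eqref{model} and then use \eqref{imh}:
\begin{align*}
|h(is\chi)-\overline{h(w)}|^2
&\le\|u_{is\chi}\|^2\sum_j|w_j+is|^2\|P_ju_w\|^2\\
&\le\frac{\im h(is\chi)}{s}\,\im h(w)\,\max_j\frac{|w_j+is|^2}{\im w_j}.
\end{align*}
Let $w$ run through a sequence on which every $|w_j|\to\infty$ and $J(w)\le C$, where $C>0$. We may assume that $h(w)\to\omega\in\C\cup\{\infty\}$. Since $|w_j+is|/|w_j+i|\to1$, division by $|h(w)+i|^2$ gives
\[
\lim_w\frac{|h(is\chi)-\overline{h(w)}|^2}{|h(w)+i|^2}\le C\,\frac{\im h(is\chi)}{s}\qquad\text{for every }s>0.
\]
If $\omega=\infty$, the left side is $1$, and so $b\ge1/C$. If $\omega$ is finite, then $\im\omega\ge0$, so the left side is at least $(\im h(is\chi))^2/|\omega+i|^2$. Hence $c\le C|\omega+i|^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cara}]
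By Theorem \ref{main}, $h$ is of type $3$ exactly when $b=0$ and $c=\infty$. By Proposition \ref{criterion}, this happens exactly when $\infty$ is not a carapoint.

For the other cases, let $\lambda\to\chi$ nontangentially, so that $\|\chi-\lambda\|_\infty\le\kappa(1-\|\lambda\|_\infty)$ for some constant $\kappa$. Then
\[
\im z_j=\frac{1-|\lambda_j|^2}{|1-\lambda_j|^2}\ge\frac{1}{\kappa\|\chi-\lambda\|_\infty},
\]
and so $\delta(z)\to\infty$.

Suppose that $c<\infty$. In any type $2$ representation \eqref{rep2}, Lemma \ref{inverse} gives $|h(z)-a|\le\|\alpha\|^2/\delta(z)$. Thus $h(\infty)$ exists and equals the real number $a$. So $h$ is of type $1$ if $h(\infty)=0$, and of type $2$ otherwise.

Suppose that $b>0$, so that $h$ is of type $4$. In a representation \eqref{rep} we have $(1-E)u_z=(1-E)v$ by \eqref{star}. Hence, by \eqref{imh} and Proposition \ref{limits},
\[
\im h(z)\ge\delta(z)\|u_z\|^2\ge b\,\delta(z)\to\infty,
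\]
and $h(\infty)=\infty$.
\end{proof}

\end{document}
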